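\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Limit Theory for Heavy Tailed\\ Weakly Nonstationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasparis (2026) bases conventional inference for persistent heavy-tailed covariates on a limit theorem for averages of locally integrable functions of boundary fractional processes and mildly integrated arrays. We give a short, self-contained proof of that theorem and of its kernel counterpart. Each observation is conditioned on the past at a single lag $N=o(n)$. A local limit theorem then identifies the conditional means, and the residuals are uncorrelated beyond lag $N$. The argument covers all five covariate classes and needs fewer assumptions than the original.

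We also show that the printed statements are false for certain mildly integrated arrays with stability parameter $\alpha<1$, whose normalizing sequence outgrows the sample size. We prove them in all other cases, and prove the first theorem without exception for locally bounded functions.
\end{abstract}

{\small\textit{Keywords.} Fractional process; heavy tails; IVX; local limit theorem; mildly integrated process; stable distribution; weakly nonstationary process}

\section{Introduction}

Many economic predictors are both persistent and heavy tailed (HT). Inference in regressions on such a covariate $x_t$ requires the limits of
\begin{equation}\label{targets}
\frac1n\sum_{t=1}^n f(\gamma_n^{-1}x_t)
\qquad\text{and}\qquad
\frac{\gamma_n}{nh_n}\sum_{t=1}^nK\Big(\frac{x_t-x}{h_n}\Big),
\end{equation}
where $\gamma_n$ is the scale of $x_n$. Weakly nonstationary processes (WNPs) are of particular interest, since they include the IVX instruments of Phillips and Magdalinos (2009). They are not stationary and obey no functional central limit theorem, so the usual tools do not apply.

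Under finite variance, the limits of (\ref{targets}) were obtained by Duffy (2020) for kernel functionals of mildly integrated arrays, and by Duffy and Kasparis (2021) for general WNPs. Kasparis (2026), K2026 hereafter, extends them to innovations attracted to a stable law. Theorem 1 of K2026, which concerns the first sum, is its main limit theorem, and Theorem 2 concerns the second. Their proof, the only one we know, follows Duffy and Kasparis (2021). It splits the sum into $n$ martingales and smooths $f$ and $K$. Moments, characteristic functions and densities are then estimated class by class, over a long appendix.

We shorten this in three ways.
\begin{itemize}
\item[(i)] We condition once, at a lag $N=o(n)$. For bounded $f$, the variance bound is then a count of the pairs $(s,t)$ with $|t-s|<N$. No martingale inequality or smoothing is needed, and the same decomposition handles kernels.
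\item[(ii)] Moments, stable limits and densities of $\sum w_k\xi_k$ are all read off one deterministic quantity, $\sum G(w_k)$, where $G$ is the leading term of $-\ln|\E e^{iu\xi_1}|$. The innovations are never truncated.
\item[(iii)] One formula describes the coefficients of a mildly integrated array under short, long and negative memory.
\end{itemize}

The tools are classical. Cutting off the dependence at a growing lag is the $m$-dependence method, which goes back to Hoeffding and Robbins (1948). Passing from bounded to locally integrable $f$ by density bounds is as in Jeganathan (2004) and Duffy and Kasparis (2021). Stable limits for weighted sums are due to Astrauskas (1983) and Kasahara and Maejima (1988). A window of length $o(n)$ is used for logarithmic filters by Yu (2026), and K2026 uses summation by parts in the negative memory case. Our density bound combines Gnedenko's splitting of the Fourier integral (Ibragimov and Linnik, 1971, Ch.~4) with the convexity argument of Haagerup (1981) and Ball (1986); see also Rudelson and Vershynin (2015). No result of K2026 is used.

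Section \ref{models} sets out the models. Section \ref{limit} states the theorems and the corrections they require, and Section \ref{ivx} applies them to IVX. The Appendix contains the proofs.

\paragraph{Notation}
SV means slowly varying at infinity, and $x^{\langle a\rangle}:=\sgn(x)|x|^a$. We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$. Functions are Borel measurable. The constants $c,C\in(0,\infty)$ may change from line to line, and bounds are asserted for large $n$. Finally, $\G_t:=\sigma(\xi_s:s\le t)$.

\section{Models and Main Assumptions}\label{models}

The covariate is
\begin{equation}\label{model}
x_t=\sum_{j=0}^{t-1}\phi_jv_{t-j},\qquad v_t=\sum_{i=0}^\infty c_i\xi_{t-i},\qquad t=1,\dots,n.
\end{equation}

\head{Assumption INN (innovations).} \textit{The $\xi_t$ are i.i.d.\ and absolutely continuous. Their characteristic function $\psi$ satisfies $\int|u||\psi(u)|^\theta du<\infty$ for some $\theta\ge1$, and as $u\to0$,}
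\[
\ln\psi(u)=-\sigma^\alpha|u|^\alpha H(1/|u|)\big[1+i\beta^*\sgn(u)\tan(\pi\alpha/2)\big][1+o(1)].
\]
\textit{Here $\alpha\in(0,2]$, $\sigma>0$, $|\beta^*|\le1$, and $H$ is SV and locally bounded. If $\alpha=1$, then $\beta^*=0$ and the tangent term is absent.}

\head{Assumption SP (stationary process).} \textit{One of the following holds.}
\begin{itemize}
\item[\textbf{SM}] $\sum|c_j|^\nu<\infty$ \textit{for some $\nu\in(0,1]$ with $\nu<\alpha$, and} $c_\infty:=\sum c_j\ne0$.
\item[\textbf{LM}] $\alpha>1$ \textit{and $c_j\sim m_0j^{-m}$, where $m_0\neq0$ and} $1/\alpha<m<1$.
\item[\textbf{NM}] $\alpha>1$, $\sum c_j=0$ \textit{and $c_j\sim m_0j^{-m}$, where $m_0\ne0$ and $1<m<1+1/\alpha$. The series for $v_t$ may be either complete or truncated at $i=t$.}
\end{itemize}
Set $(\delta,c_*):=(0,c_\infty)$ under \textbf{SM}, and $(\delta,c_*):=(1-m,\,m_0/(1-m))$ otherwise. In all three cases
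\begin{equation}\label{sk}
s_k:=c_0+\dots+c_k\sim c_*k^\delta .
\end{equation}

\head{Assumption BFR (boundary fractional process).} \textit{$L(x):=\int_1^xH(u)u^{-1}du\to\infty$, and one of the following holds.}
\begin{itemize}
\item[\textbf{BFR1}] $\phi_j=1$, $c_j\sim j^{-1-1/\alpha}$ \textit{and} $\sum c_j=0$.
\item[\textbf{BFR2}] $\phi_j\sim j^{-1/\alpha}$, $\phi_0\ne0$, \textit{and} \textbf{SM} \textit{holds.}
\end{itemize}

\head{Assumption MI (mildly integrated process).} \textit{\textbf{SP} holds and $\phi_j=\rho^j$, where $\rho=1-1/\kappa$. Here $\kappa=\kappa_n\to\infty$ is regularly varying in $n$ with index $\alpha_\kappa\in[0,1)$.}

\begin{remark}
These assumptions are implied by those of K2026. We have dropped its tail condition for $\alpha=2$, the additional conditions on $c_j$ in \textbf{BFR2}, and the tail restriction in \textbf{SM}. We have also dropped the second-order conditions in \textbf{LM} and \textbf{NM}, and the requirements of truncation and $H\to1$ in \textbf{NM}.
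\end{remark}

\section{Limit Theory for Functionals of HT-WNPs}\label{limit}

\head{Definition 1 (normalizing sequence).} \textit{Under \textbf{BFR}, $\gamma_n$ is SV with $\gamma_n^\alpha\sim L(n^{1/\alpha}\gamma_n)$. Under \textbf{MI}, $\gamma_n\sim\Gamma(\kappa_n)$, where $\Gamma(x):=x^{\delta+1/\alpha}\ell_1(x)^{1/\alpha}$ and $\ell_1$ is SV with $\ell_1(x)\sim H(x^{1/\alpha}\ell_1(x)^{1/\alpha})$.}

\head{Definition 2 (limit variates).} \textit{Let $S_\alpha\{a,b\}$ be the law with characteristic function $\exp\{-a|u|^\alpha[1+ib\sgn(u)\tan(\pi\alpha/2)]\}$, and put}
\[
q(y):=c_*\Big(y^\delta-\int_0^ye^{z-y}z^\delta dz\Big),\qquad y>0.
\]
\textit{Let $X^+$ and $X^-$ be independent, with}
\[
X^+\sim\begin{cases}
S_\alpha\{\sigma^\alpha\alpha^{\alpha+1},\,-\beta^*\}&\text{under \textbf{BFR1}},\\
S_\alpha\{\sigma^\alpha\alpha|c_\infty|^\alpha,\ \beta^*\sgn c_\infty\}&\text{under \textbf{BFR2}},\\
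S_\alpha\big\{\sigma^\alpha\int_0^\infty|q|^\alpha,\ \beta^*\int_0^\infty q^{\langle\alpha\rangle}\big/\int_0^\infty|q|^\alpha\big\}&\text{under \textbf{MI}}.
\end{cases}
\]
\textit{Under \textbf{BFR1}, $X^-\overset{d}{=}-X^+$. Otherwise $X^-=0$. The density of $X^+$ is denoted by $\Phi$.}

\begin{theorem}\label{T1}
Suppose that \textbf{INN} and either \textbf{BFR} or \textbf{MI} hold. Let $f:\R\to\R$ be locally integrable, with $|f(x)|=O(|x|^\lambda)$ as $|x|\to\infty$ for some $\lambda\in(0,\alpha)$. Unless $f$ is locally bounded, suppose also that $\gamma_n=O(n)$ and that
\begin{center}
(a) $n^{-1}\sum_{t=1}^{T}f(\gamma_n^{-1}x_t)=o_p(1)$ for each fixed $T$,\quad or\quad (b) $\theta=1$.
\end{center}
Then
\[
\frac1n\sum_{t=1}^nf(\gamma_n^{-1}x_t)\dto\int_\R f(x+X^-)\Phi(x)\,dx .
\]
The conclusion extends to any $\tilde f:\R\to\overline\R$ that equals $f$ almost everywhere, provided that (a) holds for $\tilde f$, or that (b) holds and $\tilde f(0)$ is finite in the degenerate case $x_1\equiv0$.
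\end{theorem}

\begin{theorem}\label{T2}
Suppose that \textbf{INN} and either \textbf{BFR} or \textbf{MI} hold, and that $\gamma_n=O(n)$. Let $K$ and $K^2$ be integrable, let $h_n/\gamma_n+\gamma_n/(nh_n)\to0$, and fix $x\in\R$. If $\frac{\gamma_n}{nh_n}\sum_{t=1}^TK\big(\frac{x_t-x}{h_n}\big)=o_p(1)$ for each fixed $T$, then
\[
\frac{\gamma_n}{nh_n}\sum_{t=1}^nK\Big(\frac{x_t-x}{h_n}\Big)\dto\Phi(-X^-)\int_\R K(u)\,du .
\]
\end{theorem}

\begin{remark}[comparison with K2026]
Integration by parts gives $q(y)=c_\infty e^{-y}$ under \textbf{SM}, and $q(y)=m_0e^{-y}\int_0^ye^zz^{-m}dz$ under \textbf{LM}. Definition 2 therefore agrees with Lemma 1 of K2026, apart from two slips there. The factor $e^{-x}$ in its constant $\mathbb V_1$ should be $e^{-\alpha x}$, as it is in the appendix of that paper. Under \textbf{BFR1} the partial sums $s_k$ are eventually negative, so $X^+$ has skewness $-\beta^*$, while $X^-$ has skewness $\beta^*$.
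\end{remark}

\begin{remark}[the condition $\gamma_n=O(n)$]\label{corner}
Under \textbf{BFR}, $\gamma_n$ is SV, and under \textbf{MI}, $\gamma_n=n^{\alpha_\kappa(\delta+1/\alpha)+o(1)}$. So $\gamma_n=O(n)$ is automatic except under \textbf{MI-SM} with $\alpha\le\alpha_\kappa<1$. K2026 omits the condition, but its verification of HL6 uses $\delta+1/\alpha<1$.

Without the condition both theorems are false. Take $v_t=\xi_t$ symmetric $\frac12$-stable and $\kappa_n=n^{3/4}$, so that $\theta=1$ and $\gamma_n=n^{3/2}$. For $f(x)=|x|^{-3/4}1\{x\ne0\}$, the first term of the average is $n^{1/8}|\xi_1|^{-3/4}$, which diverges. For $K=1_{[-1,1]}$, $x=0$ and $h_n=n^{3/4}$, the first $n^{1/3}$ observations are uniformly $O_p(n^{2/3})$. They contribute about $n^{1/12}$ to the kernel sum.
\end{remark}

The next result shows that the rate $O(n)$ in Theorem \ref{T1} cannot be relaxed, even if both (a) and (b) are imposed.

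\begin{proposition}\label{sharp}
Let \textbf{MI} hold with $v_t=\xi_t$ symmetric $\alpha$-stable and $\limsup\gamma_n/n=\infty$. There is an integrable $f\ge0$ with compact support such that (a) and (b) hold, but $n^{-1}\sum_{t=1}^nf(\gamma_n^{-1}x_t)$ is not tight.
\end{proposition}

\section{IVX for Parametric Inference}\label{ivx}

We indicate how conventional inference follows. Let $y_t=\mu+bf_0(x_{t-1})+u_t$, where now $x_t=v_1+\dots+v_t$ and $v_t$ satisfies \textbf{SP}. The IVX instrument $z_t:=\sum_{j=1}^t\rho^{t-j}(x_j-x_{j-1})$, with $\rho$ as in \textbf{MI}, is then a mildly integrated array. For weight functions $w_0,w_1$, set $\bar w_t:=w_1(z_{t-1})-\hat aw_0(z_{t-1})$, where $\hat a$ is chosen so that $\sum_t\bar w_t=0$. The weighted IVX statistic for $H_0:b=b_0$ is
\[
\hat t:=\frac{\sum_t\bar w_t\,[y_t-b_0f_0(x_{t-1})]}{(\hat\sigma^2\sum_t\bar w_t^2)^{1/2}} .
\]

\begin{corollary}\label{cor}
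Suppose that \textbf{INN} holds, together with the following.
\begin{itemize}
\item[(i)] $z_t$ is $\mathcal F_t$-measurable, $\{u_t,\mathcal F_t\}$ is a martingale difference with conditional variance $\sigma_u^2>0$, and $\hat\sigma^2\overset{p}{\to}\sigma_u^2$. For all $A_n\to\infty$, $\max_{t\le n}\E(u_t^21\{|u_t|\ge A_n\}\mid\mathcal F_{t-1})=o_p(1)$.
\item[(ii)] For $i=0,1$ and constants $k_{i,n}>0$, $w_i(z_t)/k_{i,n}=g_i(\gamma_n^{-1}z_t)+r_{i,t}$. Here $n^{-1}\sum_tr_{i,t}^2=o_p(1)$, and $g_i^2$ satisfies the conditions on $f$ in Theorem \ref{T1}.
\item[(iii)] $\E g_0(X^+)\ne0$, and $\E[g_1(X^+)-ag_0(X^+)]^2>0$ for $a:=\E g_1(X^+)/\E g_0(X^+)$.
\end{itemize}
Then $\hat t\dto N(0,1)$ under $H_0$.
\end{corollary}

\appendix
\bigskip
\begin{center}\textbf{APPENDIX}\end{center}

\section{High Level Conditions}

Write $x_t=\sum_{k\ge0}a_{k,t}\xi_{t-k}$. For $k<t$ we have $a_{k,t}=a_k:=\sum_{j=0}^k\phi_jc_{k-j}$. Let $D_r=D_r(n)\in(0,\infty]$ be the essential supremum of the density of $\gamma_n^{-1}\sum_{k<r}a_k\xi_k$, with $D_r=\infty$ if there is no density. By independence, $D_r$ is nonincreasing in $r$, and
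\begin{equation}\label{cond}
\E\big[|g(\gamma_n^{-1}x_t)|\mid\G_{t-r}\big]\le D_r\|g\|_1,\qquad 1\le r\le t .
\end{equation}
The following properties are proved in Appendix \ref{verify}.

\begin{proposition}\label{HL}
Under \textbf{INN} and either \textbf{BFR} or \textbf{MI}, there are integers $N=N_n\to\infty$ with $N=o(n)$, and $\G_0$-measurable variables $Y_n$, such that the decomposition
\[
\gamma_n^{-1}x_t=U_t+Y_n+R_t,\qquad U_t:=\gamma_n^{-1}\sum_{k<N}a_k\xi_{t-k},\qquad N\le t\le n,
\]
satisfies the following.
\begin{itemize}
\item[\textbf{W1}] The density $\Phi_n$ of $U_t$ converges uniformly to $\Phi$, and $Y_n\dto X^-$. In particular, $D_N\le C$.
\item[\textbf{W2}] $\max_{N\le t\le n}\E(|R_t|\wedge1)\to0$.
\item[\textbf{W3}] $\max_{1\le t\le n}\E|\gamma_n^{-1}x_t|^p=O(1)$ for each $p\in(0,\alpha)$.
\item[\textbf{W4}] If $\gamma_n=O(n)$, then $\lim_{T\to\infty}\limsup_nn^{-1}\sum_{r=T}^ND_r=0$.
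\end{itemize}
\end{proposition}

\section{Proof of Main Limit Theorems}

For integrable $g$ and $N\le t\le n$, set
\[
g_t:=g(\gamma_n^{-1}x_t),\qquad\Delta_t:=g_t-\E(g_t\mid\G_{t-N}),\qquad I(g,y):=\int g(z)\Phi(z-y)\,dz .
\]
The variable $U_t$ is independent of $\G_{t-N}$, while $Y_n+R_t$ is $\G_{t-N}$-measurable. Hence $\E(g_t\mid\G_{t-N})=\int g(z)\Phi_n(z-Y_n-R_t)\,dz$. Since $\Phi$ is bounded and uniformly continuous, \textbf{W1} and \textbf{W2} give
\begin{equation}\label{mean}
\max_{N\le t\le n}\E\big|\E(g_t\mid\G_{t-N})-I(g,Y_n)\big|\le\epsilon_n\|g\|_1,
\end{equation}
where $\epsilon_n\to0$ does not depend on $g$. If $t-s\ge N$, then $\Delta_s$ is $\G_{t-N}$-measurable. So for $g\in L^1\cap L^2$ we have $\E\Delta_s\Delta_t=0$ for such pairs, and
\begin{equation}\label{var}
\E\Big(\frac1n\sum_{t=N}^n\Delta_t\Big)^2\le\frac2{n^2}\sum_{0\le t-s<N}\E|\Delta_s\Delta_t| .
\end{equation}

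\head{Proof of Theorem \ref{T1}.}

\textit{Step 1: bounded integrable $g$.} The right side of (\ref{var}) is at most $8\|g\|_\infty^2N/n$, and the terms with $t<N$ contribute at most $\|g\|_\infty N/n$ to the average. The function $I(g,\cdot)$ is continuous. So (\ref{mean}) and \textbf{W1} yield
\begin{equation}\label{step1}
\frac1n\sum_{t=1}^ng(\gamma_n^{-1}x_t)=I(g,Y_n)+o_p(1)\dto I(g,X^-).
\end{equation}

\textit{Step 2: truncation.} Fix $p\in(\lambda,\alpha)$, and $A\ge1$ such that $|f(y)|\le C|y|^\lambda$ for $|y|>A$. For $B\ge A$ let $f_B(y):=f(y)1\{|y|\le B,\,|f(y)|\le B\}$. Then
\[
|f(y)-f_B(y)|\le e_B(y)+\eta_B|y|^p,\qquad e_B(y):=|f(y)|1\{|y|\le A,\,|f(y)|>B\},
\]
where $\|e_B\|_1\to0$ and $\eta_B\to0$ as $B\to\infty$.

If $f$ is locally bounded, then $e_B=0$ for large $B$, and we put $T=1$. Otherwise assume (a), and use \textbf{W4} and $D_N\le C$ to fix $T$ with $\sum_{t=T}^nD_t=O(n)$. In both cases (\ref{cond}) with $r=t$ and \textbf{W3} give, for large $B$,
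\[
\limsup_n\E\frac1n\sum_{t=T}^n|f-f_B|(\gamma_n^{-1}x_t)\le C(\|e_B\|_1+\eta_B).
\]
The terms with $t<T$ are negligible by (a). The variable $X^++X^-$ has a bounded density and a finite $p$th moment. Hence $I(f,X^-)$ is a.s.\ well defined, and
\[
\E|I(f,X^-)-I(f_B,X^-)|\le\E|f-f_B|(X^++X^-)\le C(\|e_B\|_1+\eta_B).
\]
Apply (\ref{step1}) to $f_B$, and let $n\to\infty$ and then $B\to\infty$. This proves the limit.

\textit{Step 3: (b) implies (a).} Let $j$ be the least index with $c_j\ne0$. Then $x_t$ contains the independent summand $\phi_0c_j\xi_{t-j}$. The only exception is the truncated \textbf{NM} model with $t<j$, where $x_t\equiv0$ and the term $f(0)/n$ is negligible. If $\theta=1$, the summand has a bounded density, and hence so does $x_t$, uniformly in $n$. For $\varepsilon>0$,
\[
P\big(|f(\gamma_n^{-1}x_t)|>\varepsilon n\big)\le C\gamma_n\Leb\{|y|\le A:|f(y)|>\varepsilon n\}+P\big(C|\gamma_n^{-1}x_t|^\lambda>\varepsilon n\big).
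\]
The first term is $o(\gamma_n/n)$ because $f$ is locally integrable, and the second vanishes by \textbf{W3}.

Finally, the same summand shows that $x_t$ is absolutely continuous unless $x_t\equiv0$. So replacing $f$ by $\tilde f$ affects only the finitely many terms with $x_t\equiv0$, and these are negligible by hypothesis. $\blacksquare$

\head{Proof of Theorem \ref{T2}.} Take $g(y)=(\gamma_n/h_n)K((\gamma_ny-x)/h_n)$, so that the sum of interest is $n^{-1}\sum_tg_t$. We have $\|g\|_1=\|K\|_1$ and $\|g\|_2^2=(\gamma_n/h_n)\|K\|_2^2=o(n)$.

Fix a large $T$. The terms with $t<T$ are negligible by hypothesis. By (\ref{cond}), those with $T\le t<N$ contribute at most $Cn^{-1}\sum_{r=T}^ND_r$ in mean. For $N\le s\le t$, (\ref{cond}) and $D_N\le C$ give $\E|\Delta_s\Delta_t|\le\E|g_sg_t|+C$. Moreover, $\E|g_sg_t|\le C\|g\|_2^2$ by the Cauchy--Schwarz inequality, and $\E|g_sg_t|\le CD_{t-s}$ for $t>s$ by conditioning on $\G_s$. So (\ref{var}) is at most
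\[
\frac Cn\Big(T\|g\|_2^2+N+\sum_{r=T}^ND_r\Big).
\]
Let $n\to\infty$ and then $T\to\infty$. By \textbf{W4} and (\ref{mean}), $n^{-1}\sum_tg_t=I(g,Y_n)+o_p(1)$. Since $\Phi$ is bounded and uniformly continuous,
\[
I(g,Y_n)=\int K(u)\,\Phi\Big(\frac{x+h_nu}{\gamma_n}-Y_n\Big)du=\Phi(-Y_n)\int K+o(1),
\]
and the result follows from \textbf{W1}. $\blacksquare$

\section{Technical Lemmas}

We use four standard facts on regular variation, all from Bingham, Goldie and Teugels (1987, \S1.5). A regularly varying function of nonzero index has a monotone equivalent. For SV $\ell$, $\ell(sx)/\ell(x)\to1$ locally uniformly in $s>0$. If $\ell$ is also bounded away from $0$ and $\infty$ on bounded sets, then $\ell(sx)/\ell(x)\le C_\varepsilon(s^\varepsilon\vee s^{-\varepsilon})$ for all $\varepsilon>0$ (Potter). Finally, $\sum_{r\le x}\ell(r)\sim x\ell(x)$, and $\int_1^x\ell(u)u^{-1}du$ is SV (Karamata).

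Choose an even function $G$, nondecreasing on $[0,\infty)$ and zero only at $0$, such that $G(u)\sim\sigma^\alpha|u|^\alpha H(1/|u|)$ as $u\to0$ and $G(u)/|u|^\alpha$ is constant for large $|u|$. The facts above give, for each $\varepsilon\in(0,\alpha)$,
\begin{gather}
G(su)\le C_\varepsilon\big(|s|^{\alpha-\varepsilon}\vee|s|^{\alpha+\varepsilon}\big)G(u)\quad\text{for all }s,u,\label{G1}\\
G(su)/G(u)\to|s_0|^\alpha\quad\text{as }u\to0,\ s\to s_0\in\R.\label{G2}
\end{gather}
In particular, $G(u+u')\le C[G(u)+G(u')]$. The first lemma extends this to short memory filters.

\begin{lemma}\label{filter}
Under \textbf{SM}, $G(\sum_ic_iu_i)\le C\sum_i|c_i|^\nu G(u_i)$ for all bounded sequences $(u_i)$.
\end{lemma}

\noindent\textbf{Proof.} Let $s^\nu:=\sum|c_iu_i|^\nu$, which we may assume is positive, and let $\eta:=1/(2\sum|c_i|^\nu)$. If $z^\nu>\eta$, then (\ref{G1}) with $\varepsilon\le\alpha-\nu$ gives $G(s)\le Cz^{-\nu}G(zs)$. Hence $z^\nu\le\eta+CG(zs)/G(s)$ for all $z\ge0$. Put $z=|u_i|/s$, multiply by $|c_i|^\nu$ and sum over $i$. This gives $G(s)\le2C\sum|c_i|^\nu G(u_i)$. Since $\nu\le1$, we have $|\sum c_iu_i|\le s$. $\blacksquare$

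\medskip
For a real sequence $w$, write $S(w):=\sum w_k\xi_k$, $M(w):=\sum G(w_k)$ and $M^\pm(w):=\sum\sgn(w_k)G(w_k)$.

\begin{lemma}[weighted sums]\label{sums}
Suppose that \textbf{INN} holds.
\begin{itemize}
\item[(a)] Let $0<p<\alpha$. If $M(w)<\infty$, then $S(w)$ converges and $\E|S(w)|^p\le\omega_p(M(w))$. Here $\omega_p$ is finite and nondecreasing, with $\omega_p(0+)=0$.
\item[(b)] For each $\eta>0$ there are $w_*>0$ and $C$ such that every finite sequence with $\max|w_k|\le w_*$ and $M(w)\ge\eta$ satisfies $\int(1+|u|)|\E e^{iuS(w)}|\,du\le C$. In particular, $S(w)$ has a density bounded by $C$.
\item[(c)] Let $w=w(n)$ be finite sequences with $\max|w_k|\to0$. If $M(w)\to a>0$ and $M^\pm(w)\to b$, then $S(w)\dto S_\alpha\{a,\beta^*b/a\}$. Whenever $S(w)$ has a nondegenerate stable limit, the densities converge uniformly.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} (a) We have $|1-\psi(u)|\le CG(u)$ for all $u$. For finite $w$ and $\varepsilon<\alpha-p$, (\ref{G1}) therefore gives $|1-\E e^{iuS(w)}|\le CM(w)(|u|^{\alpha-\varepsilon}+|u|^{\alpha+\varepsilon})$. Since $|x|^p=C_p\int(1-\cos ux)|u|^{-1-p}du$,
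\[
\E|S(w)|^p\le C\int\min\big\{1,\,M(w)(|u|^{\alpha-\varepsilon}+|u|^{\alpha+\varepsilon})\big\}\frac{du}{|u|^{1+p}}=:\omega_p(M(w)).
\]
Dominated convergence gives $\omega_p(0+)=0$. Infinite sequences follow by the Cauchy criterion in $L^p$.

(b) Discard zero weights. The numbers $\pi_k:=G(w_k)/M(w)$ sum to one, so the arithmetic--geometric mean inequality gives
\[
\prod_k|\psi(uw_k)|\le\sum_k\pi_k|\psi(uw_k)|^{1/\pi_k}\le\sum_k\pi_k|\psi(uw_k)|^{\eta/G(w_k)} .
\]
It thus suffices to bound $\int_{|u|\ge1}|u||\psi(uz)|^{\eta/G(z)}du$ uniformly in small $z>0$. Choose $u_0$ such that $|\psi(u)|\le e^{-G(u)/2}$ for $|u|\le u_0$. By absolute continuity, $\chi:=\sup_{|u|\ge u_0}|\psi(u)|<1$. For $1\le|u|\le u_0/z$, (\ref{G1}) gives $G(uz)/G(z)\ge c|u|^{\alpha/2}$, so the integrand is at most $|u|e^{-c|u|^{\alpha/2}}$. For small $z$ the remaining range contributes at most $\chi^{\eta/G(z)-\theta}z^{-2}\int|u||\psi(u)|^\theta du$. This tends to $0$ with $z$, because $G(z)\le Cz^{\alpha/2}$.

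(c) By \textbf{INN} and (\ref{G2}), $\sum_k\ln\psi(uw_k)\to-|u|^\alpha[a+i\beta^*b\sgn(u)\tan(\pi\alpha/2)]$. If $S(w)$ has a nondegenerate limit, then $\liminf M(w)>0$ by (a). By (b), the characteristic functions then have uniformly small tails in $L^1$, and so converge in $L^1$. Fourier inversion finishes the proof. $\blacksquare$

\section{Verification of the High Level Conditions}\label{verify}

We prove Proposition \ref{HL}. Write $\gamma:=\gamma_n\to\infty$ and $M_n(w):=M(w/\gamma)$. By (\ref{G1}), $M(c)<\infty$ in every case, so $v_t$ is well defined. By Lemma \ref{sums}(a), \textbf{W3} follows if $\max_tM_n(a_{\cdot,t})=O(1)$. Likewise, \textbf{W2} follows if $M_n$ of the coefficients of $\gamma R_t$ vanishes uniformly in $N\le t\le n$.

\subsection{Boundary Fractional Processes}

For fixed $\varepsilon>0$, monotonicity of $G$ and a change of variables give
\begin{align*}
\sum_{1\le k\le\varepsilon n}G(k^{-1/\alpha}/\gamma)&=\int_1^{\varepsilon n}G(y^{-1/\alpha}/\gamma)\,dy+o(1)\\
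&=[1+o(1)]\,\alpha\sigma^\alpha\gamma^{-\alpha}\big[L(\gamma(\varepsilon n)^{1/\alpha})-L(\gamma)\big]+o(1)\to\alpha\sigma^\alpha,
\end{align*}
by Definition 1 and the slow variation of $L$. The limit does not depend on $\varepsilon$. We can therefore choose $N\to\infty$ with $N=o(n)$ such that the sum over $1\le k<N$ has the same limit. Let $w$ be a fixed sequence with $k^{1/\alpha}w_k\to A\in\R$. Finitely many terms are negligible, so (\ref{G2}) gives
\begin{equation}\label{star}
\begin{gathered}
\sum_{k<N}G(w_k/\gamma)\to\alpha\sigma^\alpha|A|^\alpha,\qquad
\sum_{k<N}\sgn(w_k)G(w_k/\gamma)\to\alpha\sigma^\alpha A^{\langle\alpha\rangle},\\
\sum_{N\le k\le2n}G(w_k/\gamma)\to0 .
\end{gathered}
\end{equation}

\head{BFR1.} Here $a_k=-\sum_{j>k}c_j\sim-\alpha k^{-1/\alpha}$, and $a_{t+i,t}=a_{t+i}-a_i$ for $i\ge0$. Put $Y_n:=-\gamma^{-1}\sum_{i<N}a_i\xi_{-i}\overset{d}{=}-U_t$. Then \textbf{W1} follows from (\ref{star}) and Lemma \ref{sums}(c). Moreover,
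\[
\gamma R_t=\sum_{N\le k<t+N}a_k\xi_{t-k}+\sum_{i\ge N}(a_{t+i}-a_i)\xi_{-i}.
\]
For $t\le n\le i$ we have $|a_{t+i}-a_i|\le Cn^{-1/\alpha}(i/n)^{-1-1/\alpha}$. So by (\ref{G1}) with small $\varepsilon$,
\[
\sum_{i\ge n}G\Big(\frac{a_{t+i}-a_i}\gamma\Big)\le CnG(n^{-1/\alpha}/\gamma)\le C\sum_{n/2\le k\le n}G(k^{-1/\alpha}/\gamma)\to0 .
\]
The other coefficients of $x_t$ contribute at most $C\sum_{k\le2n}G(a_k/\gamma)$ to $M_n$, and those of $\gamma R_t$ at most $C\sum_{N\le k\le2n}G(a_k/\gamma)$. Hence (\ref{star}) gives \textbf{W3} and \textbf{W2}.

\head{BFR2.} Put $Y_n:=0$ and $w^{i,t}_k:=\phi_{k-i}1\{0\le k-i<t\}$, so that $a_{\cdot,t}=\sum_ic_iw^{i,t}$. By (\ref{star}), $M_n(w^{i,t})\le C$ for all $i$ and all $t\le n$. So Lemma \ref{filter} gives \textbf{W3}.

Now fix $i$ and let $N\le t\le n$. The sequence $w^{i,t}-w^{0,N}$ equals $\phi_{k-i}-\phi_k=o(k^{-1/\alpha})$ for $i\le k<N$. It is $O(k^{-1/\alpha})$ for $N\le k\le2n$, and zero for $k>2n$. So its $M_n$ vanishes uniformly in $t$, by (\ref{star}). Lemma \ref{filter} and dominated convergence in $i$ now give
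\[
\max_{N\le t\le n}M_n\big(a_{\cdot,t}-c_\infty w^{0,N}\big)\le C\sum_i|c_i|^\nu\max_{N\le t\le n}M_n\big(w^{i,t}-w^{0,N}\big)\to0 .
\]
The coordinates $k\ge N$ yield \textbf{W2}. The coordinates $k<N$ yield $U_t=c_\infty\gamma^{-1}\sum_{k<N}\phi_k\xi_{t-k}+o_p(1)$. Since $(a_k)$ is bounded, \textbf{W1} follows from (\ref{star}) and Lemma \ref{sums}(c).

\head{W4 under BFR.} The $a_k$ do not depend on $n$. For large $r$ we have $N_r\le r$, so \textbf{W1} at sample size $r$ gives $D_r\le C\gamma_n/\gamma_r$. For every $\varepsilon>0$, Karamata's theorem gives $\sum_{r\le\varepsilon n}\gamma_n/\gamma_r\sim\varepsilon n$. As $N=o(n)$, \textbf{W4} follows.

\subsection{Mildly Integrated Arrays}

Put $Y_n:=0$ and $N:=\lceil\sqrt{n\kappa}\rceil$, so that $N/\kappa\to\infty$ and $N/n\to0$. By Definition 1, $xG(x^\delta/\Gamma(x))\to\sigma^\alpha$ as $x\to\infty$, and hence $\kappa G(\kappa^\delta/\gamma)\to\sigma^\alpha$. Summation by parts and (\ref{sk}), in which $\delta>-1$, give
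\begin{equation}\label{parts}
a_k=s_k-\frac1\kappa\sum_{j<k}\rho^{k-1-j}s_j,\qquad|a_k-s_k|\le Ck^{1+\delta}/\kappa .
\end{equation}

\head{W1.} Set $q_n(y):=\kappa^{-\delta}a_{\lfloor\kappa y\rfloor}$ and $F_n(y):=\kappa G(q_n(y)\kappa^\delta/\gamma)$, so that $M_n(a)=\int_0^\infty F_n$. The sum in (\ref{parts}) is a Riemann sum, and (\ref{sk}) gives $q_n(y)\to q(y)$ for each $y>0$. By (\ref{G2}), $\sgn(q_n)F_n\to\sigma^\alpha q^{\langle\alpha\rangle}$ pointwise. We claim that the convergence also holds in $L^1(0,\infty)$.

For $y\le1$, (\ref{parts}) gives $|q_n(y)|\le C(1+y^\delta)$. For $y>1$, let $k=\lfloor\kappa y\rfloor$ and $h=\lfloor k/2\rfloor$, and write
\[
a_k=\rho^{k-h}a_h+e_k,\qquad e_k:=\sum_{h<j\le k}\rho^{k-j}c_j .
\]
By (\ref{parts}), the first term is at most $C\kappa^\delta e^{-y/3}$ in modulus. Under \textbf{LM} and \textbf{NM}, $|e_k|\le C\kappa k^{\delta-1}\le C\kappa^\delta y^{\delta-1}$ and $(1-\delta)\alpha>1$. Under \textbf{SM}, Lemma \ref{filter} and (\ref{G1}) give
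\[
\sum_{k\ge\lfloor\kappa\rfloor}G(e_k/\gamma)\le C\sum_{j>\kappa/4}|c_j|^\nu\sum_{i\ge0}G(\rho^i/\gamma)\le C\kappa G(1/\gamma)\sum_{j>\kappa/4}|c_j|^\nu\to0 .
\]
Since also $\delta\alpha>-1$, we can apply (\ref{G1}) with small $\varepsilon$ to these bounds. It shows that $F_n$ is dominated by a fixed integrable function plus a nonnegative function whose integral vanishes. This proves the claim.

Each $G(a_k/\gamma)$ is the integral of $F_n$ over an interval of length $1/\kappa$. So the claim and $N/\kappa\to\infty$ imply that
\begin{gather*}
M_n(a)\to\sigma^\alpha\int_0^\infty|q|^\alpha,\qquad M^\pm(a/\gamma)\to\sigma^\alpha\int_0^\infty q^{\langle\alpha\rangle},\\
\sum_{k\ge N}G(a_k/\gamma)\to0,\qquad\sup_k|a_k|/\gamma\to0 .
\end{gather*}
The first limit is positive because $q(y)\sim c_*y^\delta$ as $y\to0$. Lemma \ref{sums}(c) now gives \textbf{W1}.

\head{W2 and W3.} We have $a_{k,t}=a_k-\rho^ta_{k-t}$, with $a_j:=0$ for $j<0$. Truncation in \textbf{NM} only replaces the coefficients with $k>t$ by zero. Hence $M_n(a_{\cdot,t})\le CM_n(a)=O(1)$. For $t\ge N$, since $\rho^N\to0$,
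\[
\sum_{k\ge N}G(a_{k,t}/\gamma)\le C\sum_{k\ge N}G(a_k/\gamma)+C\rho^{N\alpha/2}M_n(a)\to0 .
\]

\head{W4.} By (\ref{sk}) and (\ref{parts}), there are $T_0$ and $\eta\in(0,1)$ such that $|a_k|\asymp r^\delta$ whenever $r/2\le k<r$ and $T_0\le r\le\eta\kappa$. The weights $(a_k/\Gamma(r))_{r/2\le k<r}$ then have $M\asymp rG(r^\delta/\Gamma(r))\asymp1$. They are uniformly small if $T_0$ is large. So Lemma \ref{sums}(b) gives $D_r\le C\gamma/\Gamma(r)$ for these $r$, and monotonicity gives $D_r\le C$ for $r>\eta\kappa$. For $T\ge T_0$, therefore,
\[
\frac1n\sum_{r=T}^ND_r\le\frac{CN}n+\frac{C\gamma}n\sum_{T\le r\le\kappa}\frac1{\Gamma(r)} .
\]
If $\alpha\ge1$, the index $\delta+1/\alpha$ of $\Gamma$ is at most one. The last term is then $O(\kappa^{1+\varepsilon}/n)$ for every $\varepsilon>0$, and so vanishes. If $\alpha<1$, the index is $1/\alpha>1$, so $\sum1/\Gamma(r)$ converges and $\gamma=O(n)$ gives \textbf{W4}. $\blacksquare$

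\section{Proofs of Proposition \ref{sharp} and Corollary \ref{cor}}

\noindent\textbf{Proof of Proposition \ref{sharp}.} Condition (b) holds for stable laws. For $j\ge2$ let $J_j:=\bigcup_{k\in\mathbb Z\setminus\{0\}}[k,k+1/j]$. The density of $\xi_t$ is continuous and positive, so $P(x_t\in J_j\mid\G_{t-1})\ge c/j$. Choose $B_j\ge1$ with $P(\sum_{t\le j^2}|\xi_t|>B_j)\le1/j$. With probability at least $1-1/j-(1-c/j)^{j^2}$, some $x_t$ with $t\le j^2$ then lies in $J_j\cap[-B_j,B_j]$.

Choose an increasing sequence $n_j\ge j^2$ such that $\gamma_{n_j}\ge2^jB_j\max(jn_j,\gamma_{n_{j-1}})$. Put
\[
E_j:=\gamma_{n_j}^{-1}\big(J_j\cap[-B_j,B_j]\big),\qquad f:=\sum_{j\ge2}jn_j1_{E_j}.
\]
The $E_j$ are disjoint subsets of $[-1,1]$, and $\int f\le\sum2^{1-j}$. At $n=n_j$ the sample average is at least $j$ with probability tending to one, so it is not tight.

It remains to check (a). For small $r>0$, let $j$ be the least index such that $E_j$ meets $[-r,r]$. Then $r\ge1/(2\gamma_{n_j})$, and $j\to\infty$ as $r\to0$. We have $\Leb(E_j\cap[-r,r])\le6r/j$, and all later $E_i$ lie in $[-2^{-j}r,2^{-j}r]$. Thus $\Leb(\{f\ne0\}\cap[-r,r])=o(r)$. For fixed $t$, $x_t$ is tight and has a density bounded uniformly in $n$. Hence $P(f(\gamma_n^{-1}x_t)\ne0)\to0$. $\blacksquare$

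\head{Proof of Corollary \ref{cor}.} Theorem \ref{T1}, with $X^-=0$, applies to $g_i$, $g_ig_j$ and $g_i^21\{|g_i|>B\}$. Letting $B\to\infty$ in the last of these gives $\max_tg_i^2(\gamma_n^{-1}z_t)=o_p(n)$. Let $W_t:=(w_i(z_{t-1})/k_{i,n})_{i=0,1}$ and $g:=(g_0,g_1)'$. By (ii),
\[
\frac1n\sum_tW_t\overset{p}{\to}\E g(X^+),\qquad\frac1n\sum_tW_tW_t'\overset{p}{\to}\Sigma:=\E(gg')(X^+),\qquad\max_t|W_t|=o_p(\sqrt n).
\]
In particular, we may truncate $W_t$ at $\sqrt n$. By (i), the array $W_tu_t/\sqrt n$ then satisfies the conditional Lindeberg condition, and its conditional variances sum to $\sigma_u^2\Sigma+o_p(1)$. These are the hypotheses of the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), so $n^{-1/2}\sum_tW_tu_t\dto N(0,\sigma_u^2\Sigma)$. Under $H_0$ the numerator of $\hat t$ is $\sum_t\bar w_tu_t$, and $\bar w_t/k_{1,n}=(-a+o_p(1),\,1)W_t$, where the $o_p(1)$ term does not depend on $t$. Slutsky's theorem and (iii) complete the proof. $\blacksquare$

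\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Astrauskas, A. (1983). Limit theorems for sums of linearly generated random variables. \textit{Lithuanian Math. J.} 23, 127--134.
\item Ball, K. (1986). Cube slicing in $\R^n$. \textit{Proc. Amer. Math. Soc.} 97, 465--473.
\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \textit{Regular Variation}. Cambridge University Press.
\item Duffy, J.A. (2020). Asymptotic theory for kernel estimators under moderate deviations from a unit root, with an application to the asymptotic size of nonparametric tests. \textit{Econometric Theory} 36. arXiv:1509.05017.
\item Duffy, J.A. and Kasparis, I. (2021). Estimation and inference in the presence of fractional $d=1/2$ and weakly nonstationary processes. \textit{Ann. Statist.} 49. arXiv:1812.07944.
\item Haagerup, U. (1981). The best constants in the Khintchine inequality. \textit{Studia Math.} 70, 231--283.
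\item Hall, P. and Heyde, C.C. (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press.
\item Hoeffding, W. and Robbins, H. (1948). The central limit theorem for dependent random variables. \textit{Duke Math. J.} 15, 773--780.
\item Ibragimov, I.A. and Linnik, Yu.V. (1971). \textit{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
\item Jeganathan, P. (2004). Convergence of functionals of sums of r.v.s to local times of fractional stable motions. \textit{Ann. Probab.} 32, 1771--1795.
\item Kasahara, Y. and Maejima, M. (1988). Weighted sums of i.i.d.\ random variables attracted to integrals of stable processes. \textit{Probab. Theory Related Fields} 78, 75--96.
\item Kasparis, I. (2026). Conventional inference under nonstationary heavy tailed fractional processes \& arrays. arXiv:2610.25237.
\item Phillips, P.C.B. and Magdalinos, T. (2009). Econometric inference in the vicinity of unity. Working paper, Singapore Management University.
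\item Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. \textit{Int. Math. Res. Not.} arXiv:1402.4492.
\item Yu, Q. (2026). Limit theorems for tempered linear processes with innovations in the domain of attraction of a stable law. arXiv:2608.01674.
\end{description}}

\end{document}
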